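\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Intermediate Ricci curvature in cohomogeneity one]{Intermediate Ricci curvature of seven dimensional cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verdiani and Ziller found an obstruction to invariant metrics of nonnegative sectional curvature on the cohomogeneity one manifolds $E_{p,q}$ with $|p\pm q|>1$. We prove that these manifolds, and also their companions $E^*_{p,q}$, do not even admit invariant metrics with $\Ric_2\ge0$. This is optimal: we construct invariant metrics with $\Ric_3>0$ on all of them.
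\end{abstract}

\maketitle

A Riemannian manifold has $\Ric_k\ge 0$ if $\sum_{i=1}^k\sec(x,y_i)\ge0$ for all orthonormal vectors $x,y_1,\dots,y_k$, and similarly for $\Ric_k>0$. These conditions become weaker as $k$ grows, and lead from sectional curvature to Ricci curvature. In cohomogeneity one the two extremes behave differently. A compact simply connected cohomogeneity one manifold always has an invariant metric with $\Ric>0$ \cite{GZ2}, but need not have one with $\sec\ge0$ \cite{GVWZ}. We locate the transition for two families in dimension $7$.

Let $G=S^3\times S^3$ and $\gcd(p,q)=1$, and consider $M=G\times_{K_-}D_-\cup G\times_{K_+}D_+$, where $D_\pm$ is a disc with boundary $K_\pm/H$ and
$$K_-=\{(e^{ip\theta},e^{iq\theta})\},\qquad K_+=\Delta S^3\cdot H .$$
We write $M=E_{p,q}$ if $p$ is even and $H=\{(1,\pm1)\}$, and $M=E^*_{p,q}$ if $H$ is trivial. These are the two families for which Hoelscher's classification \cite{Ho} did not decide the existence of an invariant metric with $\sec\ge0$. For $pq\ne0$ and $\bigl||p|-|q|\bigr|=1$, the manifold $E_{p,q}$ is a positively curved Eschenburg space, see \cite{GWZ}. The main theorem of Verdiani and Ziller in \cite{VZ2} states that $E_{p,q}$ has no invariant metric with $\sec\ge 0$ if $|p\pm q|>1$, by which we always mean that both inequalities hold. Their method does not apply to $E^*_{p,q}$. Obstructions to the strict inequality $\Ric_2>0$ in cohomogeneity one were given in \cite{VZ1} and by Khalili Samani and Mouill\'e \cite{KM}, who also found a cohomogeneity one metric with $\Ric_4>0$ on $S^3\times\mathbb{CP}^2$.

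All metrics in our theorems are $C^\infty$.

\begin{main}\label{A}
If $|p\pm q|>1$, then neither $E_{p,q}$ nor $E^*_{p,q}$ admits a $G$ invariant metric with $\Ric_2\ge0$.
\end{main}

\begin{main}\label{B}
If $pq\ne0$, then $E_{p,q}$ and $E^*_{p,q}$ admit $G$ invariant metrics with $\Ric_3>0$.
\end{main}

This gives the exact range of $k$.

\begin{cor*}
Let $M$ be $E_{p,q}$ or $E^*_{p,q}$, with $pq\neq0$, and let $1\le k\le 6$.
\begin{itemize}
\item[(a)] If $|p\pm q|>1$, then $M$ has an invariant metric with $\Ric_k\ge0$ if and only if $k\ge3$.
\item[(b)] If $M$ is not one of the above Eschenburg spaces, then $M$ has an invariant metric with $\Ric_k>0$ if and only if $k\ge3$.
\end{itemize}
\end{cor*}

We do not decide here whether $E^*_{p,q}$ has invariant metrics with $\sec\ge0$ or $\Ric_2\ge0$ when $\bigl||p|-|q|\bigr|=1$. The case $E^*_{1,1}$ of Theorem \ref{B} is compared with the literature in the final remarks.

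Both proofs use the inverse of the metric along a normal geodesic, and the planes dual to a pair of vectors taken from the two simple factors of $\fg$. Flat planes of this kind at a singular orbit were used in \cite{GWZ} to exclude positive curvature, and commuting pairs underlie the obstruction to normal homogeneous collars in \cite{ST}. For Theorem \ref{A}, the concavity principle of \cite{VZ1} provides two convex functions, one for each factor, which vanish at $G/K_-$ and tend to infinity at $G/K_+$. By rescaling the metric where they start to grow, we show that they start at the same orbit, and that this is a principal orbit with a biinvariant metric. Such an orbit turns out to be incompatible with $K_+$. For Theorem \ref{B} we join two standard disc bundles by an explicit neck, which has $\Ric_3>0$ after a large Cheeger deformation.

\section{Preliminaries}

Write $\fg=\fg_1\oplus\fg_2$ and identify each factor with $(\R^3,\times)$ via $e_1=i/2$, $e_2=j/2$, $e_3=k/2$. Let $Q$ be the biinvariant inner product in which $X_i=(e_i,0)$ and $Y_i=(0,e_i)$ are orthonormal, and let $|\cdot|$ be its norm. We use $Q$ to identify endomorphisms, bilinear forms and $2$-tensors, and abbreviate $A(\xi,\xi)$ to $A[\xi]$. Set
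$$Z=\bar pX_1+\bar qY_1,\qquad (\bar p,\bar q)=(p,q)\ \text{ for } E_{p,q},\qquad (\bar p,\bar q)=(2p,2q)\ \text{ for } E^*_{p,q}.$$
Then $\exp(\theta Z)\in K_-$ rotates the slice $D_-$ by the angle $\theta$. It fixes $\ft=\langle X_1,Y_1\rangle$, and rotates $\fm_1=\langle X_2,X_3\rangle$ and $\fm_2=\langle Y_2,Y_3\rangle$ by $\bar p\theta$ and $\bar q\theta$.

Given an invariant metric $g$, let $c\colon[0,L]\to M$ be a shortest geodesic from $G/K_-$ to $G/K_+$, and let $T=\dot c$. We may assume that the stabilizer of $c(0)$ is $K_-$. The stabilizer of $c(L)$ is then only known up to conjugacy. Its Lie algebra is $\fk_+=\{(v,\iota v)\}$ for some $\iota\in SO(3)$ which depends on $g$. For $0<t<L$ we identify $T^\perp$ with $\fg$ by means of action fields and write
$$g=dt^2+Q(\Phi_t^{-1}\,\cdot\,,\cdot).$$
Thus $g(\Phi\xi,\Phi\eta)=\Phi(\xi,\eta)$. The norm of $g$ is denoted by $|\cdot|_g$. In terms of $\Phi$ the smoothness conditions that we need are simple; see \cite{VZ3} for the general theory.

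\begin{lem}\label{smooth}
\begin{itemize}
\item[(a)] $\Phi-t^{-2}Z\otimes Z$ is the restriction to $(0,L)$ of a smooth $K_-$ equivariant map from $D=\{z\in\mathbb C: |z|<L\}$ to $S^2\fg$. Hence a component of weight $w$ is $t^{|w|}$ times a smooth even function. The restriction of $\Phi$ to $Z^\perp$ is positive definite also at $t=0$.
\item[(b)] The restriction of $\Phi$ to $\fk_+^\perp$ is smooth at $t=L$, where it is a multiple of $Q$ and has derivative $0$. The eigenvalues of the restriction of $\Phi$ to $\fg_i$ tend to $\infty$ as $t\to L$.
\end{itemize}
\end{lem}

\begin{proof}
The normal exponential map identifies the complement of $G/K_+$ with $G\times_{K_-}D$. Along $D$ we have $TM=Z^\perp\oplus\mathbb C$, and the inverse metric is a smooth equivariant map $D\to S^2(Z^\perp\oplus\mathbb C)$. Subtract $\partial_x^2+\partial_y^2=\partial_t^2+t^{-2}\partial_\theta^2$. By the Gauss lemma, the difference annihilates $x\,dx+y\,dy$. A smooth vector field on $D$ which annihilates this form is a smooth multiple of $\partial_\theta$, the action field of $Z$. Applying this to both arguments proves (a).

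In the same way, the restriction of $\Phi$ to $\fk_+^\perp$ is a diagonal block of the inverse metric along the slice at $c(L)$. The central element $(-1,-1)$ acts by $-\Id$ on this slice, and $\fk_+^\perp$ is irreducible. This gives the first claim in (b). The second follows from $\Phi[\xi]\ge Q(\xi,X)^2/|X|_g^2$ with $X\in\fk_+$.
\end{proof}

Let $\cK(x,y)=g(R(x,y)y,x)$. We use $\Ric_2\ge0$ in the following form: on every plane not containing $x$, the quadratic form $\cK(x,\cdot)$ has nonnegative trace with respect to $|x\wedge\cdot\,|_g^2$. The next lemma is a dual version of the curvature formulas in \cite{GZ2}. For $\xi,\eta\in\fg$ and $a,b\in\R$ put
\begin{gather*}
\zeta=a\eta-b\xi,\quad \sigma=[\Phi\xi,\eta],\quad \tau=[\xi,\Phi\eta],\quad \tilde\xi=[\Phi\xi,\xi],\quad\tilde\eta=[\Phi\eta,\eta],\\
N=[\Phi\xi,\Phi\eta]-\Phi(\sigma+\tau).
\end{gather*}

\begin{lem}\label{curv}
We have $\cK(\Phi\xi+aT,\Phi\eta+bT)=\kappa-\frac34|N+\Phi'\zeta|_g^2$, where $\kappa=\kappa(\xi,a;\eta,b)$ is given by
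\begin{align*}
\kappa&=\tfrac12\Phi''[\zeta]+a\Gamma_1+b\Gamma_2+\tfrac14\bigl(\Phi'(\xi,\eta)^2-\Phi'[\xi]\Phi'[\eta]\bigr)+\kappa_0,\\
\Gamma_1&=\Phi'(\xi,\tilde\eta)-\Phi'(2\sigma+\tau,\eta),\qquad
\Gamma_2=\Phi'(\tilde\xi,\eta)+\Phi'(\xi,\sigma+2\tau),\\
\kappa_0&=-Q(N,\sigma+\tau)-\Phi(\sigma,\tau)-\Phi(\tilde\xi,\tilde\eta).
\end{align*}
\end{lem}

\begin{proof}
Extend $X=\Phi\xi$ and $Y=\Phi\eta$ to left invariant fields. On an orbit, $\nabla_XY=\frac12[X,Y]+U(X,Y)$ with $U(X,Y)=\frac12\Phi(\sigma-\tau)$, $U(X,X)=\Phi\tilde\xi$ and $U(Y,Y)=\Phi\tilde\eta$. By \cite[7.30]{Be}, the intrinsic curvature is
$$-\tfrac34|[X,Y]|_g^2+\tfrac12Q([X,Y],\sigma+\tau)+\tfrac14\Phi[\sigma-\tau]-\Phi(\tilde\xi,\tilde\eta)=\kappa_0-\tfrac34|N|_g^2 .$$
For the shape operator $S=\nabla T$ we have $h(X,Y):=g(SX,Y)=-\frac12\Phi'(\xi,\eta)$. So the Gauss equation contributes the fourth term of $\kappa$, which we call the Gauss term. The Codazzi equation gives
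\begin{align*}
2g(R(X,Y)Y,T)&=3h([X,Y],Y)+2h(U(X,Y),Y)-2h(X,U(Y,Y))\\
&=\Gamma_1-\tfrac32g(N,\Phi'\eta),
\end{align*}
and likewise $2g(R(Y,X)X,T)=\Gamma_2+\frac32g(N,\Phi'\xi)$. The Riccati equation gives
\begin{equation}\label{radial}
\cK(T,\Phi\zeta)=\tfrac12\Phi''[\zeta]-\tfrac34|\Phi'\zeta|_g^2 .
\end{equation}
Adding these contributions proves the claim.
\end{proof}

Now let $\xi\in\fg_1$ and $\eta\in\fg_2$. Then $\kappa$ and $N$ do not change if we replace $\Phi$ by
$$\Psi=\Phi-\diag(\lambda_1\Id,\lambda_2\Id)=\begin{pmatrix}A&C\\ C^T&B\end{pmatrix}$$
with constants $\lambda_i$. In fact $\tau=\xi\times C\eta$ and $\tilde\xi=A\xi\times\xi$ lie in $\fg_1$, while $\sigma=C^T\xi\times\eta$ and $\tilde\eta=B\eta\times\eta$ lie in $\fg_2$, and
\begin{equation}\label{cubic}
\begin{split}
\kappa_0={}&A[\tau]+B[\sigma]+C(\tau,\sigma)-C(\tilde\xi,\tilde\eta)-A[\xi]\,|C\eta|^2-B[\eta]\,|C^T\xi|^2\\
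&+\bigl(A(\xi,C\eta)+B(\eta,C^T\xi)\bigr)C(\xi,\eta).
\end{split}
\end{equation}
If $A,B,C$ are diagonal with entries $A_i,B_i,C_i$, then $\kappa_0(e_i,e_i)=0$ and
\begin{equation}\label{diagonal}
\kappa_0(e_i,e_j)=C_j^2(A_l-A_i)+C_i^2(B_l-B_j)+C_1C_2C_3,\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}

\section{Obstructions}

In this section $|p\pm q|>1$, so that $|\bar p\pm\bar q|\ge3$ and $\bar p\bar q\ne0$. We assume that $g$ is invariant with $\Ric_2\ge0$, and derive a contradiction.

At $t=0$ the restriction of $\Phi$ to $\fm_i$ is $\lambda_i\Id$ with $\lambda_i>0$. We define $\Psi$ by these constants. Denote by $\alpha,\beta,\gamma$ its blocks on $\fm_1\times\fm_1$, $\fm_2\times\fm_2$, $\fm_1\times\fm_2$, and by $\chi_i$ its block on $\fm_i\times\ft$. The entries on $\ft\times\ft$ are $A_{11},B_{11},C_{11}$. By Lemma \ref{smooth},
\begin{equation}\label{orders}
\alpha,\beta=O(t^2),\quad\gamma=O(t^3),\quad\chi_i=O(t),\quad \Psi|_{\ft}=t^{-2}Z\otimes Z+O(1).
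\end{equation}

For a plane $E\subset\fg$ let $u_E=\log\det(\Phi|_E)$. If $\xi_1,\xi_2\in E$ are orthonormal for $\Phi_t$, then \eqref{radial} and Bessel's inequality give
\begin{equation}\label{convex}
u_E''=\sum_i\Phi''[\xi_i]-\sum_{i,j}\Phi'(\xi_i,\xi_j)^2\ \ge\ 2\sum_i\cK(T,\Phi\xi_i)+\frac12\sum_i|\Phi'\xi_i|_g^2 ,
\end{equation}
compare \cite[Theorem B]{VZ1}. Both sums on the right are nonnegative. Put $u_i=u_{\fm_i}-u_{\fm_i}(0)$. These functions are convex, satisfy $u_i(0)=u_i'(0)=0$, and tend to $\infty$ at $L$. So $u_i$ vanishes precisely on an interval $[0,t_i]$ with $0\le t_i<L$, and there $\Psi\fm_i=0$.

Fix $L'<L$ larger than $t_1$ and $t_2$. The estimates below hold on $(0,L']$, with implied constants depending only on $g$ and $L'$. All statements have an analogue with the two factors exchanged.

\begin{lem}\label{estimates}
We have $t(|\alpha'|+|\chi_1'|)\lesssim\sqrt{u_1''}$ and $|\gamma'|\lesssim\int_0^t\sqrt{u_1''}$. If $u_1''(0)=0$, then also
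$$t|\chi_1'|\lesssim\int_{t_1}^t\bigl(\sqrt{u_1''}+|\alpha''|\bigr).$$
\end{lem}

\begin{proof}
The first claim follows from \eqref{convex}, since $t|X|\lesssim|X|_g$ for $X\in\fg$.

A smooth function $f\ge0$ on a closed manifold satisfies $|df|^2\lesssim f$, with a constant depending only on a bound for its Hessian. Apply this to $E\mapsto u_E''(t)$ on the Grassmannian of planes in $Z^\perp$. The derivative of $u_E$ at $\fm_1$ in the direction $F\colon\fm_1\to\fm_2$ is $2\tr(\Xi F)$, where $\Xi=(\lambda_1+\alpha)^{-1}\gamma$. Thus $|\Xi''|\lesssim\sqrt{u_1''}$. As $\Xi(0)=\Xi'(0)=0$, the second claim follows.

For a unit vector $\xi\in\fm_1$, consider the fields $w=\Phi\xi$ and $v=\Phi'\xi=-2Sw$ along $c$, and let $R_T=R(\cdot,T)T$. Then $\nabla_Tw=-Sw$, and the Riccati equation gives $\nabla_Tv=-2Sv+2R_Tw$. The shape operators of the tubes around $G/K_-$ are bounded from below on $(0,L']$, and $|v|_g\to0$ as $t\to t_1$ by \eqref{convex}. By Gronwall's inequality, $|v|_g\lesssim\int_{t_1}^t|R_Tw|_g$. The component of $R_Tw$ in $\Phi\fm_1$ is $O(|\alpha''|+u_1'')$ by \eqref{radial}. The orthogonal component is bounded by the gradient at $\Phi\fm_1$ of the nonnegative function $\Sigma\mapsto\tr R_T|_\Sigma$ on planes in $T^\perp$. It is therefore $O(\sqrt{u_1''})$.
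\end{proof}

\begin{lem}\label{parallel}
Suppose $u_1''(0)=u_2''(0)=0$. Then $\Psi'W=0$ for some plane $W\subset\fk_+^\perp$, and $\Psi''[\zeta]\ge\frac32|\Psi'\zeta|_g^2$ for all $\zeta\in\fg$. Moreover $\Psi$ and $\Psi'$ are positive semidefinite on $\fm_1\oplus\fm_2$, the norms $|\alpha|$ and $|\beta|$ are comparable to $u_1$ and $u_2$, and for $t\ge t_i$
\begin{equation}\label{chi}
t^2|\chi_i'|^2\lesssim(t-t_i)\,u_i',\qquad|\chi_i|^2\lesssim u_i .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{convex}, $\Phi'(\fm_i,Z^\perp)=0$ at $t=0$. On the line $\ft\cap Z^\perp$ the form $\Phi$ is even. So $\Phi'$ vanishes on $Z^\perp\times Z^\perp$ at $t=0$. Choose a plane $W\subset Z^\perp\cap\fk_+^\perp$. The convex function $u_W$ has derivative $0$ at $0$ and at $L$, and hence is constant. Thus $\Phi'W=0$, and $\cK(T,\cdot)$ vanishes on $\Phi W$. Every $y\perp T$ is orthogonal to some unit vector in $\Phi W$, so $\cK(T,y)\ge0$. By \eqref{radial} this is the inequality for $\Psi''$.

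Integrating from $0$ gives semidefiniteness, and with it the claim on $|\alpha|$ and $|\beta|$. The equality in \eqref{convex} now shows that $u_1''\ge\frac13\sum\Phi''[\xi_i]\gtrsim|\alpha''|$. Lemma \ref{estimates} and the Cauchy--Schwarz inequality then give the first part of \eqref{chi}. Since $u_i'$ increases, Chebyshev's inequality yields
$$|\chi_i|\lesssim\int_0^t\sqrt{u_i'(r)/r}\,dr\le\frac1t\int_0^t\sqrt{u_i'}\,dr\int_0^t\frac{dr}{\sqrt r}\le2\sqrt{u_i}.\qedhere$$
\end{proof}

Next we isolate the leading terms of $\kappa$. Let $J=e_1\times\cdot\,$, fix $\xi\in\fm_1$ and $\eta\in\fm_2$, and set
$$\eta_s=\eta+sY_1,\qquad\gamma_1=\gamma(J\xi,\eta),\qquad\gamma_2=\gamma(\xi,J\eta).$$
We regard $\kappa(\xi,a;\eta_s,b)$ as a polynomial in $a,b,s$ and the entries of $\Psi,\Psi',\Psi''$, with the bidegrees
$$a,\chi_1:(1,0),\qquad b,s,\chi_2:(0,1),\qquad\alpha:(2,0),\qquad\beta:(0,2),\qquad\gamma:(1,1).$$
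The entries of $\Psi|_\ft$ have bidegree $(0,0)$, and differentiation preserves bidegrees.

\begin{lem}\label{expansion}
{\rm(a)} With $\alpha_J=\alpha(\xi,J\xi)$ and $\beta_J=\beta(\eta,J\eta)$, we have
\begin{align*}
\kappa_0(\xi,\eta)={}&A_{11}\gamma_1^2+B_{11}\gamma_2^2-C_{11}(\gamma_1\gamma_2+\alpha_J\beta_J)\\
&+C(e_1,\eta)^2(\alpha[J\xi]-\alpha[\xi])+C(\xi,e_1)^2(\beta[J\eta]-\beta[\eta])\\
&+O\bigl(|\chi_1||\chi_2||\gamma|+(|\alpha|+|\beta|)|\gamma|^2+|\alpha_J||\chi_2|^2+|\beta_J||\chi_1|^2\bigr).
\end{align*}
{\rm(b)} All monomials of $\kappa(\xi,a;\eta_s,b)$ have bidegree at least $(2,2)$. Up to monomials which have higher bidegree or involve $\chi_1,\chi_2$ or their derivatives, it equals
$$\kappa(\xi,0;\eta,0)+\tfrac12\Psi''[a\eta-b\xi]+\tfrac12a^2s^2B_{11}''+s(a\Lambda_1+b\Lambda_2)+s^2\Lambda_3,$$
where
\begin{align*}
\Lambda_1&=C_{11}\gamma_1'+B_{11}\gamma_2'-C_{11}'\gamma_1+2B_{11}'\gamma_2,\qquad
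\Lambda_2=-2C_{11}\alpha_J'-C_{11}'\alpha_J,\\
\Lambda_3&=C_{11}^2(\alpha[J\xi]-\alpha[\xi])-\tfrac14B_{11}'\alpha'[\xi].
\end{align*}
The $Y_1$ component of $N+\Phi'(a\eta_s-b\xi)$ has bidegree at least $(1,1)$, and equals $-C_{11}\gamma_1+B_{11}\gamma_2+asB_{11}'$ in the same sense.
\end{lem}

\begin{proof}
For the pair $\xi,\eta_s$ we have
\begin{align*}
\tau&=C(J\xi,\eta_s)e_1-C(e_1,\eta_s)J\xi,&\sigma&=-\gamma_2e_1+C(\xi,e_1)J\eta-sJ\gamma^T\xi,\\
\tilde\xi&=-\alpha_Je_1+A(\xi,e_1)J\xi,&\tilde\eta&=-B(\eta_s,J\eta)e_1+B(\eta_s,e_1)J\eta-sJB\eta_s .
\end{align*}
As arguments of $\Psi$ or its derivatives, $\xi,\eta_s,\sigma,\tau,\tilde\xi,\tilde\eta$ therefore contribute at least the bidegrees $(1,0)$, $(0,1)$, $(1,1)$, $(1,1)$, $(2,0)$, $(0,2)$, and the last summands of $\sigma$ and $\tilde\eta$ contribute more. The vectors $C^T\xi$ and $C\eta_s$ have bidegree at least $(1,0)$ and $(0,1)$. Substitution into Lemma \ref{curv} and \eqref{cubic} gives the stated terms.
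\end{proof}

We will apply (b) to the metrics $\rho^{-2}g$. For these, $\Psi(t)$ is replaced by $\rho^2\Psi(\rho t)$ and $\lambda_i$ by $\rho^2\lambda_i$.

\begin{lem}\label{flat}
At least one of $\alpha,\beta$ vanishes to infinite order at $t=0$.
\end{lem}

\begin{proof}
Otherwise they have leading terms $t^{m_1}\alpha_0$ and $t^{m_2}\beta_0$, say with $m_1\ge m_2\ge2$. Let $m=(m_1+m_2)/2$. We have $\chi_i=O(t^{m_i/2})$, by \eqref{orders} if $m_i=2$ and by Lemma \ref{estimates} if $m_i>2$.

We claim that $\gamma=O(t^m)$. Let $E$ be the graph of $rF$, where $F\colon\fm_1\to\fm_2$ is an isometry. By \eqref{convex}, $\tr\bigl((\Phi|_E)^{-1}\Psi''|_E\bigr)\ge0$. Evaluate this at time $t$ for $r=t^{(m_1-m_2)/2}$. If $\gamma$ had a leading term $t^{m'}\gamma_*$ with $m'<m$, that term would dominate. This would give $\tr(\gamma_*F)\ge0$ for all $F$, and so $\gamma_*=0$. Thus $\gamma=t^m\gamma_0+o(t^m)$, where $\gamma_0$ may vanish.

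Let $\rho\to0$ and $\e_i=\rho^{1+m_i/2}$. For unit vectors $\xi\in\fm_1$ and $\eta\in\fm_2$ consider, in the metric $\rho^{-2}g$ at $t=1$, the vectors
\begin{equation}\label{test}
x=\Phi\xi+\e_1aT,\qquad y=\Phi(\eta+\e_2sY_1/\bar q)+\e_2bT .
\end{equation}
The rescaled $\Psi|_\ft$ tends to $t^{-2}Z\otimes Z$, and the rescaled $\chi_i$ is $o(\e_i)$, both in $C^2$ near $t=1$. In Lemma \ref{curv} we estimate the last term by $|X|_g^2\ge Q(X,Y_1)^2/\Phi[Y_1]$. By Lemma \ref{expansion}, this gives an upper bound for $\cK(x,y)/(\e_1\e_2)^2$ which converges as $\rho\to0$. Let $\eta$ run through an orthonormal basis, with a separate choice of $b,s$ for each basis vector. Since $\e_i=o(\rho)$, the three vectors in \eqref{test} are asymptotically orthogonal, and the two vectors $y$ have asymptotically equal length. So the sum of the two limits is nonnegative.

Taking $a=s=0$ and $b$ large shows that $\alpha_0\ge0$. In the same way $\beta_0\ge0$, and hence $\tr\beta_0>0$. Now let $\xi$ be an eigenvector for the largest eigenvalue $\mu>0$ of $\alpha_0$. Put $c_1=\bar p\gamma_0(J\xi,\eta)$, $c_2=\bar q\gamma_0(\xi,J\eta)$, and define linear forms on $\fm_2$ by $\omega=\gamma_0(\xi,\eta)$ and $\delta=c_1+c_2$. The limit is at most
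\begin{align*}
&\tfrac14(m^2\omega^2-m_1m_2\mu\beta_0[\eta])+c_1^2+c_2^2-c_1c_2\\
&+\tfrac12m_2(m_2-1)a^2\beta_0[\eta]-m(m-1)ab\,\omega+\tfrac12m_1(m_1-1)\mu b^2\\
&+3a^2s^2+as(m\delta+2c_1-4c_2)+\tfrac12m_1\mu s^2-\tfrac34(c_1-c_2+2as)^2 .
\end{align*}
The terms involving $c_1,c_2$ or $as$ add up to $\frac14\delta^2+(m-1)as\,\delta$. Summing over the basis with $a=b=s=0$, we get
\begin{equation}\label{first}
m_1m_2\,\mu\tr\beta_0\le m^2|\omega|^2+|\delta|^2 .
\end{equation}
The part of the sum which is quadratic in the parameters must be nonnegative as well. Setting $a=1$ and minimizing over the others, we get
\begin{equation}\label{second}
m^2|\omega|^2+(m_1-1)|\delta|^2\le\frac{(m_1-1)(m_2-1)}{(m-1)^2}\;m_1m_2\,\mu\tr\beta_0 .
\end{equation}

If $m_1=2$, then $m=2$ and $\gamma_0=0$ by \eqref{orders}, contradicting \eqref{first}. So $m_1\ge3$, and \eqref{first} and \eqref{second} force $m_1=m_2$, $\delta=0$ and $|\omega|^2=\mu\tr\beta_0$. Lemma \ref{parallel} now applies and shows that the matrix with blocks $\alpha_0,\gamma_0,\beta_0$ is positive semidefinite. Take a unit vector $\eta\in\ker\omega$. Then $\mu\tr\beta_0=\omega(J\eta)^2\le\mu\beta_0[J\eta]$. Hence $\beta_0[\eta]=0$, and so $\gamma_0(J\xi,\eta)=0$. But then $\delta(\eta)=\bar q\,\omega(J\eta)\ne0$, a contradiction.
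\end{proof}

After exchanging the factors if necessary, we can thus assume that $t_1\ge t_2$ and that $u_1$ vanishes to infinite order at $0$.

\begin{lem}\label{onesided}
$u_2''(0)=0$.
\end{lem}

\begin{proof}
If not, then $u_2'\gtrsim t$. Choose $\Phi_t$ orthonormal bases $\xi_i$ of $\fm_1$ and $\eta_j$ of $\fm_2$ consisting of eigenvectors of $\alpha$ and $\beta$. For these, $\alpha_J=\beta_J=0$. If $\mu_1,\mu_2$ are the eigenvalues of $\lambda_1+\alpha$, then
$$\sum_i(\alpha[J\xi_i]-\alpha[\xi_i])=\frac{(\mu_1-\mu_2)^2}{\mu_1\mu_2}\lesssim|\alpha|^2,$$
and similarly for $\beta$. So Lemma \ref{expansion}(a) and \eqref{orders} give
$$\sum_{i,j}\kappa_0(\xi_i,\eta_j)\lesssim t^{-2}|\gamma|^2+t^2(|\alpha|+|\chi_1|)^2 .$$
The Gauss terms add up to $-\frac14u_1'u_2'+O(|\gamma'|^2)$. For fixed $i$ the Gram matrix of the bivectors $\Phi\xi_i\wedge\Phi\eta_j$ is $\Id+O(|\gamma|^2)$. As the curvature is bounded, $\sum\cK(\Phi\xi_i,\Phi\eta_j)\ge-O(|\gamma|^2)$. With Lemma \ref{estimates} we obtain, for every $n\ge2$,
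$$tu_1'(t)\lesssim\Bigl(\int_0^t\frac tr\sqrt{u_1''(r)}\,dr\Bigr)^2\le\frac t{n-1}\int_0^t\Bigl(\frac tr\Bigr)^nu_1''(r)\,dr .$$
Choose $t$ to be a maximum point of $u_1'(r)/r^{2n}$ on $(0,L']$. Then $u_1'(t)>0$, and integration by parts shows that the last integral is at most $2u_1'(t)$. For large $n$ this is a contradiction.
\end{proof}

From now on the conclusions of Lemma \ref{parallel} are available.

\begin{lem}\label{biinvariant}
We have $t_1=t_2>0$ and $\Psi(t_1)=0$.
\end{lem}

\begin{proof}
For unit vectors $\xi\in\fm_1$ and $\eta\in\fm_2$, Lemmas \ref{parallel} and \ref{expansion}(a) show that $|\kappa_0|\lesssim u_1u_2/t^2$ and that the Gauss term is nonpositive. Taking the trace over $\eta$, we conclude that
\begin{equation}\label{defect}
0\le\alpha'[\xi]\beta'[\eta]-\gamma'(\xi,\eta)^2\lesssim u_1u_2/t^2 .
\end{equation}

Let $\rho=\rho_n$ be a maximum point of $u_1(r)/r^n$ on $(0,L']$. Then $\rho>t_1$, and $\rho\to t_1$ as $n\to\infty$. Pass to the metric $\rho^{-2}g$ and put $\e_i=\rho\sqrt{u_i(\rho)}$. A hat indicates that a rescaled block of bidegree $(d_1,d_2)$ has been divided by $\e_1^{d_1}\e_2^{d_2}$. For example, $\hat\alpha(t)=\alpha(\rho t)/u_1(\rho)$. Let $\hat\Psi$ be the form on $\fm_1\oplus\fm_2$ with blocks $\hat\alpha,\hat\gamma,\hat\beta$. On $[0,1]$ it is convex, increasing and uniformly bounded, with $\hat\Psi(0)=0$ and $|\hat\alpha|\lesssim t^n$. Along a subsequence, $\hat\Psi(1)$ tends to a form $\Psi_\infty\ge0$ which is nonzero on both $\fm_1$ and $\fm_2$.

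Fix a unit vector $\xi\in\fm_1$ with $\Psi_\infty[\xi]>0$. By convexity $\hat\alpha'[\xi](1)\to\infty$. Define the linear form $b(\eta)=\hat\gamma'(\xi,\eta)(1)/\hat\alpha'[\xi](1)$, and let $\zeta=\eta-b(\eta)\xi$. By \eqref{defect},
\begin{equation}\label{small}
\int_0^1\hat\Psi''[\zeta]\,dt=\hat\Psi'[\zeta](1)\lesssim1/\hat\alpha'[\xi](1)\longrightarrow0 .
\end{equation}
Thus $\hat\Psi[\zeta]\to0$ uniformly on $[0,1]$, and in particular $b$ stays bounded. This has two consequences. First, $\Psi_\infty(\xi,\eta)^2=\Psi_\infty[\xi]\Psi_\infty[\eta]$ for all $\xi\in\fm_1$ and $\eta\in\fm_2$. So $\Psi_\infty=\ell\otimes\ell$ for a linear form $\ell$, and $b(\eta)\to\ell(\eta)/\ell(\xi)$. Second, $\hat\beta(t)\to0$ for each $t<1$, which is impossible if $t_2<t_1$. Hence $t_1=t_2$ and $\e_i=o(\rho)$.

We now work on $I=[\frac12,1]$. There $\hat\Psi\to0$ in $L^1$, while $\hat\Psi'$ is bounded in $L^1$ and converges weakly to the point mass $\ell\otimes\ell$ at $t=1$. By \eqref{chi}, $\hat\chi_i(\frac12)\to0$ and $\int_I|\hat\chi_i'|^2\lesssim\rho(\rho-t_1)\to0$, so that $\hat\chi_i\to0$ uniformly. The rescaled $\Psi|_\ft$ converges in $C^2(I)$. For $|s|\le1$ and $|\eta|=1$ let
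$$x_\pm=\Phi\xi\pm\e_1T,\qquad y_\pm=\Phi(\eta\pm\e_2sY_1)\pm\e_2b(\eta)T,$$
and put $k_\pm(\eta,s)=\cK(x_\pm,y_\pm)/(\e_1\e_2)^2$. We use $\cK\le\kappa$. Apart from $\frac12\Phi''$ and the Gauss term, the monomials of $\kappa$ contain at most one derivative. Among these, the ones discarded in Lemma \ref{expansion}(b) and the ones from $\kappa_0$ therefore tend to $0$ in $L^1(I)$ after division by $(\e_1\e_2)^2$.

For $s=0$ the Gauss term is nonpositive. So \eqref{small} gives $k_\pm(\eta,0)\le f_n$ for all unit vectors $\eta$, where $f_n\ge0$ and $\int_If_n\to0$. The vectors $y_\pm$ with $s=0$ span a plane. For any given $y$, this plane contains a $y'\neq 0$ with $x_\pm\wedge y'\perp x_\pm\wedge y$. Since $\e_i=o(\rho)$, the condition $\Ric_2\ge0$ implies that $k_\pm(\eta,s)\ge-2f_n$ for large $n$.

Now average over the two signs. The terms linear in $s$ cancel in $\frac12\Phi''$ and in the Gauss term. What remains of these two is at most
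$$\tfrac12\hat\Psi''[\zeta]+s^2\,O\bigl(1+|\hat\alpha'|+|\hat\chi_1'|^2\bigr).$$
Integrating over $I$, we find
$$0\le s\lim_{n\to\infty}\int_I(\hat\Lambda_1+b\hat\Lambda_2)\,dt+O(s^2)$$
for all $|s|\le1$. Thus the limit vanishes. If $\bar B$ and $\bar C$ are the limits of $\rho^2B_{11}(\rho)$ and $\rho^2C_{11}(\rho)$, this says that
$$\bar B\,\ell(\xi)\ell(J\eta)-\bar C\,\ell(J\xi)\ell(\eta)=0\qquad\text{for all }\eta\in\fm_2 .$$
We can choose $\xi$ with $\ell(\xi)\ell(J\xi)\ne0$, and hence $\bar B=\bar C=0$. If $t_1=0$, then $\bar B=\bar q^2\neq0$. So $t_1>0$ and $B_{11}(t_1)=C_{11}(t_1)=0$. As $t_2=t_1>0$, we may exchange the factors and get $A_{11}(t_1)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{parallel} and \ref{biinvariant}, $\Psi W=0$ for all $t$. At $t=L$ the restriction of $\Psi$ to $\fk_+^\perp\supset W$ is a multiple of $Q$, and hence is $0$. For $\zeta\in\fk_+^\perp$, the convex function $\Psi[\zeta]$ thus vanishes at $t_1$ and at $L$, and has derivative $0$ at $L$. So it vanishes on $[t_1,L]$, and Lemma \ref{parallel} gives $\Psi\fk_+^\perp=0$ there. If we identify $\fg_2$ with $\fg_1$ by means of $\iota$, this says that $A=B=C$ on $[t_1,L)$. We know that
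$$A''\ge0,\qquad A(t_1)=0,\qquad A'(t_1)=\nu\, e_1\otimes e_1\ \text{ for some }\nu\in\R.$$

By \eqref{cubic}, the biquadratic form $\kappa(\xi,\eta)=\kappa(\xi,0;\eta,0)$ on $\R^3$ is now symmetric in $\xi,\eta$ and vanishes for $\xi=\eta$. Hence $\kappa(\xi,\eta+s\xi)$ does not depend on $s$. For $x=\Phi(\xi,0)$, choose $s$ such that $x\wedge\Phi(0,\eta+s\xi)$ is orthogonal to $x\wedge\Phi(0,\xi)$. Then $\Ric_2\ge0$ shows that $\kappa(\xi,\eta)\ge0$.

Suppose $\nu<0$. Let $\xi$ and $\eta=J\xi$ be unit eigenvectors of $\alpha$, with eigenvalues $a_2,a_3\ge0$. The Gauss term is $-\frac14\det\alpha'\le0$, and $|\chi_1|^2\lesssim(t-t_1)^2u_1$ by \eqref{chi}. Applying Lemma \ref{expansion}(a) with $A=B=C$, we get
$$\kappa(\xi,\eta)\le A_{11}(a_2^2+a_2a_3+a_3^2)+O\bigl((t-t_1)^2u_1^2\bigr).$$
Since $A_{11}\sim\nu(t-t_1)$ and $a_2+a_3\gtrsim u_1>0$, this is negative for $t$ slightly larger than $t_1$.

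Therefore $\nu\ge0$, and $A,A'$ are positive semidefinite on $[t_1,L)$. Let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues. Summing $\kappa\ge0$ over the pairs in an eigenbasis of $A$, and using \eqref{diagonal}, we get $\sigma_2(A')\lesssim|A|\,\sigma_2(A)$. By Lemma \ref{smooth}(b) there is a last time $t_*<L$ at which $A$ has rank at most $1$. For $t=t_*+h$ with $h>0$, convexity gives $A(t)\le A(t_*)+hA'(t)$ and $A(t_*)\le LA'(t)$. The polarization of $\sigma_2$ is monotone on semidefinite matrices, and $\sigma_2(A(t_*))=0$. Hence
$$0<\sigma_2(A(t))\le(2Lh+h^2)\,\sigma_2(A'(t))=O(h)\,\sigma_2(A(t)),$$
which is impossible for small $h$.
\end{proof}

\section{Constructions}

Assume now only that $pq\ne0$. Conjugating $K_-$ by an element of $N(H)_0$ does not change the $G$ manifold, see \cite{GWZ,Ho}. Here $N(H)_0=G$, and $(1,j)$ replaces $q$ by $-q$. So we may assume that $\bar p\ne\bar q$. We use the standard group $K_+$, and set
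$$\Pi_-=Z\otimes Z,\qquad\Pi_+=\sum_i(X_i+Y_i)\otimes(X_i+Y_i).$$
The common kernel $W$ of $\Pi_\pm$ is a plane with $W\cap\fg_i=0$. On the neck $[0,2]\times G/H$ let $g_\lambda$ be the metric with $\Phi=\lambda\Id+\Psi$, where
$$\Psi=\psi\,\Pi_-+\phi\,\Pi_+,\qquad\psi=e^{n(2-t)}-1,\qquad\phi=t+t^2 .$$

\begin{lem}\label{trace}
Let $n$ be large. For every unit vector $\xi\in\fg_1$, every orthonormal basis $\eta_j$ of $\fg_2$, and all $a\in\R$ and $b\in\R^3$,
$$\sum_{j=1}^3\kappa(\xi,a;\eta_j,b_j)\ge\tfrac12(1+a^2+|b|^2).$$
The same holds with the factors exchanged.
\end{lem}

\begin{proof}
Since $\kappa$ is quadratic in $(\eta,b)$, we may take $\eta_j=e_j$. By rotational symmetry about $e_1$ we may take $\xi=\xi_1e_1+\xi_2e_2$. Put $\mu=-\psi'$. Then $\mu\ge n$, $0\le\psi\le\mu/n$ and $\psi''=n\mu$. Implied constants now depend only on $p,q$. The Gauss terms add up to
$$\tfrac14\mu\phi'\bigl((2\bar p^2+(\bar p-\bar q)^2)\xi_1^2+\bar q^2\xi_2^2\bigr)-\tfrac12\phi'^2\ \ge\ \tfrac14\mu-13 .$$
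By symmetry $\sum\kappa_0$ has no $\xi_1\xi_2$ term, and \eqref{diagonal} gives
$$\sum_j\kappa_0=2\phi^3+\phi^2\psi\,\bar p\,\bigl(2(\bar q-\bar p)\xi_1^2+(\bar p+2\bar q)\xi_2^2\bigr)\ \ge\ -O(\mu/n).$$
As $A,B,C$ are diagonal, $\Gamma_1=0$ for all $j$, and $\Gamma_2=0$ for $j=1,2$. For $j=3$,
$$\Gamma_2=\bar p\,\xi_1\xi_2\bigl((2\bar p+\bar q)\phi\psi'+(\bar p-\bar q)\phi'\psi\bigr)=O(\mu|\xi_1|).$$
The terms $\frac12\Psi''[\zeta_j]$ add up to at least
$$3a^2-2a\langle b,\xi\rangle+|b|^2+\tfrac12n\mu\,b_3^2\xi_1^2\ \ge\ \tfrac12(a^2+|b|^2)+\tfrac12n\mu\,b_3^2\xi_1^2 .$$
Finally $b_3\Gamma_2+\frac12n\mu\,b_3^2\xi_1^2\ge-O(\mu/n)$. So the total is at least $\frac12(a^2+|b|^2)+\mu(\frac14-O(1/n))-13$.
\end{proof}

Fix such an $n$, large enough that also $|\psi'(0)|<2\psi(0)^{3/2}$.

\begin{lem}\label{neck}
For large $\lambda$ the metric $g_\lambda$ has $\Ric_3>0$.
\end{lem}

\begin{proof}
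We describe the vector $\Phi\xi+aT$ by the pair $(\xi,a)$, and write $\cK_\lambda$ for the curvature of $g_\lambda$ as a function of two such pairs. We have $|X|^2_{g_\lambda}\le|X|^2/\lambda$. Moreover $\Psi''\ge0$ has kernel $W$, and $\Psi'W=0$. By Lemmas \ref{curv} and \ref{trace} we can therefore fix $\lambda_0$ such that:
\begin{itemize}
\item[(i)] the form $R_0[\zeta]$ given by \eqref{radial} for $g_{\lambda_0}$ is positive semidefinite with kernel $W$;
\item[(ii)] the sums in Lemma \ref{trace} remain positive when $\kappa$ is replaced by $\cK_{\lambda_0}$.
\end{itemize}
For $\lambda>\lambda_0$ the metric $g_\lambda$ is a Cheeger deformation \cite{Ch} of $g_{\lambda_0}$, that is, a quotient of its product with $(G,(\lambda-\lambda_0)^{-1}Q)$. O'Neill's formula gives
\begin{equation}\label{cheeger}
\cK_\lambda(\xi,a;\eta,b)\ge\cK_{\lambda_0}(\xi,a;\eta,b)+\tfrac14(\lambda-\lambda_0)^3|[\xi,\eta]|^2 .
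\end{equation}

Suppose the claim fails along a sequence $\lambda\to\infty$. Then there are pairs $(\xi,a)$ and $(\eta_j,b_j)$, $j=1,2,3$, with $\sum_j\cK_\lambda(\xi,a;\eta_j,b_j)\le0$, which are orthogonal for the inner product
$$Q(\xi,\eta)+\lambda^{-1}(\Psi(\xi,\eta)+ab).$$
We normalize the $(\eta_j,b_j)$ to have length one in this inner product, and $(\xi,a)$ by $|\xi|^2+a^2=1$. After a rotation we have $b_2=b_3=0$. Note that $|\eta_j|\le1$ and $|b_1|\le\sqrt\lambda$. We pass to subsequences without comment. With $\zeta_j=a\eta_j-b_j\xi$,
\begin{equation}\label{lower}
\cK_{\lambda_0}(\xi,a;\eta_j,b_j)\ge R_0[\zeta_j]-O\bigl(|\xi|(1+|\zeta_j|)\bigr).
\end{equation}
The sum of the left hand sides is nonpositive, and \eqref{cheeger} gives $|[\xi,\eta_j]|=O(\lambda^{-5/4})$.

Suppose that $\sqrt\lambda\,|\xi|\to0$. Then $a\to\pm1$ and $b_1\xi\to0$, and orthogonality gives $b_1/\sqrt\lambda\to0$. So the $\zeta_j$ tend to three orthonormal vectors. By \eqref{lower} they lie in the plane $W$, which is absurd.

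Thus $\sqrt\lambda\,|\xi|$ is bounded away from $0$, and $\xi_\infty=\lim\xi/|\xi|$ commutes with the limits of the $\eta_j$. The vectors $\xi_\infty$, $\lim\eta_2$, $\lim\eta_3$ are orthonormal. Hence $\xi_\infty$ lies in one factor, say $\fg_1$, and the other two lie in $\fg_2$. As $R_0[\xi_\infty]>0$, \eqref{lower} shows that $b_1\xi$ is bounded. If $\xi\to0$, then \eqref{lower} gives $\lim\eta_2\in W\cap\fg_2=0$, which is false. So $\xi$ has a nonzero limit and $b_1$ is bounded. But then the $\eta_j$ tend to an orthonormal basis of $\fg_2$, contradicting (ii).
\end{proof}

Fix such a $\lambda$. Give $D_\pm$ the metric $dr^2+f(r)^2d\theta^2$, $r\le r_0$, of a ball in a round sphere which is smaller than a hemisphere. Here $d\theta^2$ is the metric of the unit sphere, and $f(r_0)>0$ and $f'(r_0)\in(0,1)$ can be prescribed freely. Let $w=1+\delta(r_0^2-r^2)$, and consider the warped product over $D_\pm$ with fiber $(G,w^2Q/\lambda)$. It induces smooth invariant metrics on $G\times_{K_-}D_-$ and $G\times_{K_+}D_+$ with
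\begin{equation}\label{caps}
\Phi=\lambda w^{-2}\Id+f^{-2}\Pi_-\qquad\text{and}\qquad\Phi=\lambda w^{-2}\Id+4f^{-2}\Pi_+ .
\end{equation}

\begin{lem}\label{cap}
For small $\delta>0$ these metrics have $\Ric_3>0$.
\end{lem}

\begin{proof}
Decompose vectors of the warped product as $x=x_D+x_G$, and put
$$F(x,y)=|x_D\wedge y_D|^2+|x_D\otimes y_G-y_D\otimes x_G|^2+|[x_G,y_G]|^2 .$$
The disc has positive curvature and $r^2$ has positive definite Hessian. So the curvature formulas for warped products give $\sec(x,y)\ge c_0\delta F(x,y)-O(\delta^2)$ for orthonormal $x,y$ and some $c_0>0$. By O'Neill's formula and compactness, it suffices to show that $\sum_jF(x,y_j)>0$ for all horizontal orthonormal $x,y_1,y_2,y_3$ when $\delta=0$. If the sum vanishes, then all four vectors are tangent to $G$, hence orthogonal to $\fk_\pm$, and they commute with $x$. A nonzero element whose centralizer has dimension at least $4$ lies in one factor, and its centralizer is the sum of its span and the other factor. So $\fg_1$ or $\fg_2$ would be orthogonal to $\fk_\pm$, which is false since $pq\ne0$.
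\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Attach the two disc bundles to the neck at $t=0$ and $t=2$. Choose $D_-$ such that $f^{-2}$ continues $\psi$ to first order, and $D_+$ such that $4f^{-2}$ continues $\phi$ to first order. This is possible since $|\psi'(0)|<2\psi(0)^{3/2}$ and $\phi'(2)=5<6^{3/2}=\phi(2)^{3/2}$. As $\phi(0)=\psi(2)=0$, we obtain a continuous invariant metric on $M$. For $\delta=0$, \eqref{caps} shows that $\Phi'$ jumps by $\Pi_+\ge0$ at $t=0$ and by $n\Pi_-\ge0$ at $t=2$.

On the neck, add $\e\,t(2-t)\Id$ to $\Phi$, with $\e>0$ so small that $\Ric_3>0$ persists. Both jumps become positive definite, and they remain so for small $\delta>0$. By Lemmas \ref{neck} and \ref{cap}, all three pieces then have $\Ric_3>0$.

It remains to smooth the corners. This is an equivariant case of the Perelman type gluing theorem of Reiser and Wraith \cite{RW}, and we give a direct argument. Place the corner at $t=0$, and extend the metrics $\Phi_-$ on the left and $\Phi_+$ on the right smoothly across it. Write $\Phi_+-\Phi_-=t\,\Theta(t)$, so that $\Theta(0)>0$. Let $\varphi$ be a smooth convex function which equals $\max(t,0)$ for $|t|\ge\e'$, and set $\Phi=\Phi_-+\varphi\Theta$. For $|t|\le\e'$, and up to errors which tend to $0$ with $\e'$, the $2$-jet of $\Phi$ is
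$$(1-\varphi')\,j^2\Phi_-(0)+\varphi'\,j^2\Phi_+(0),$$
with $\varphi''\Theta(t)\ge0$ added to the second derivative. By Lemma \ref{curv}, this last term can only increase $\cK$. Furthermore $\cK$ is concave along the segment between the two jets, since its quadratic part there is
$$-\tfrac34|\Theta\zeta|_g^2+\tfrac14\bigl(\Theta(\xi,\eta)^2-\Theta[\xi]\Theta[\eta]\bigr)\le0 .$$
Both jets have $\Ric_3>0$ with respect to the same inner product. Hence the smoothed metric has $\Ric_3>0$ for small $\e'$.
\end{proof}

\begin{proof}[Proof of the Corollary]
In view of Theorems \ref{A} and \ref{B}, it only remains to exclude $\Ric_2>0$ on every $E^*_{p,q}$, compare \cite{VZ1,KM}. Here $\bar p$ and $\bar q$ are even, so $\Phi$ is even on $Z^\perp$ by Lemma \ref{smooth}. For a plane $W\subset Z^\perp\cap\fk_+^\perp$, the function $u_W$ has derivative $0$ at both ends of $[0,L]$. If $\Ric_2>0$, it would be strictly convex by \eqref{convex}.
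\end{proof}

\begin{rems*}
(a) The proof of Theorem \ref{A} does not use \cite{VZ2}, and it deals with two points which are not addressed there. One is that the relative position $\iota$ of the two stabilizers depends on the metric. The other is that comparing even and odd parts at $t=0$, in an identity known only for $t\ge0$, shows that a function vanishes to infinite order, but not that it vanishes identically. Lemmas \ref{onesided} and \ref{biinvariant} and the end of the proof of Theorem \ref{A} handle such functions.

(b) Theorem \ref{B} includes $E^*_{1,1}$, which is diffeomorphic to $S^3\times\mathbb{CP}^2$ \cite{VZ2}. Nonexistence of invariant metrics with $\Ric_3>0$ is asserted in \cite{KM} for an action of $G$ on this manifold; see also \cite[Theorem D]{VZ1}. For the action $E^*_{1,1}$, such a statement holds for the metrics with $Z\in\fk_+$ along a normal geodesic, since the proof of the Corollary then applies to the $3$-dimensional space $\fk_+^\perp$. It does not hold for all invariant metrics. Along a normal geodesic, our metric realizes the equivalent diagram with $(p,q)=(1,-1)$, for which $Z\notin\fk_+$.
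\end{rems*}

\begin{thebibliography}{GVWZ}

\bibitem[Be]{Be} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[GVWZ]{GVWZ} K.~Grove, L.~Verdiani, B.~Wilking and W.~Ziller, \emph{Non-negative curvature obstructions in cohomogeneity one and the Kervaire spheres}, arXiv:math/0601765.

\bibitem[GWZ]{GWZ} K.~Grove, B.~Wilking and W.~Ziller, \emph{Positively curved cohomogeneity one manifolds and 3-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008), 33--111.

\bibitem[GZ]{GZ2} K.~Grove and W.~Ziller, \emph{Cohomogeneity one manifolds with positive Ricci curvature}, Invent. Math. \textbf{149} (2002), 619--646.

\bibitem[Ho]{Ho} C.~Hoelscher, \emph{Classification of cohomogeneity one manifolds in low dimensions}, Pacific J. Math. \textbf{246} (2010), 129--185.

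\bibitem[KM]{KM} E.~Khalili Samani and L.~Mouill\'e, \emph{Positive intermediate Ricci curvature on cohomogeneity one manifolds in low dimensions}, arXiv:2507.17920.

\bibitem[RW]{RW} P.~Reiser and D.~Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

\bibitem[ST]{ST} L.~Schwachh\"ofer and K.~Tapp, \emph{Cohomogeneity one disk bundles with normal homogeneous collars}, arXiv:0806.3824.

\bibitem[VZ1]{VZ1} L.~Verdiani and W.~Ziller, \emph{Concavity and rigidity in non-negative curvature}, arXiv:1012.2265.

\bibitem[VZ2]{VZ2} L.~Verdiani and W.~Ziller, \emph{Seven dimensional cohomogeneity one manifolds with nonnegative curvature}, arXiv:1705.09032.

\bibitem[VZ3]{VZ3} L.~Verdiani and W.~Ziller, \emph{Smoothness conditions in cohomogeneity one manifolds}, arXiv:1804.04680.

\end{thebibliography}

\end{document}
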